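\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{\bf Modular data of doubly exponential dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Delta(r)$ be the largest dimension of an integral modular datum of
rank at most $r$. An argument of Landau bounds $\Delta(r)$ by a doubly
exponential function of $r$. We prove that this order of growth is
attained: $\log\log\Delta(r)$ lies between two positive multiples of $r$
for large $r$. The modular data we construct have nonnegative fusion
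rules, satisfy Galois symmetry and give representations of
$SL(2,\Z/30\Z)$. In particular, the bound $\exp(\exp(o(r)))$ recently
proved by Li for modular fusion categories is false for modular data,
even for those with the congruence property and a $T$-matrix of fixed
order.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

In this paper, we determine how fast the dimension of an integral modular
datum can grow with its rank. More precisely, we construct for each
$m\ge 0$ an integral modular datum of rank $15m+245$ whose dimension
exceeds $\exp(2^{2m+5})$. Together with the known upper bound, this gives
\begin{equation}\label{main}
\frac{2r}{15}-30\;<\;\log_{2}\log\Delta(r)\;\le\;r-1+\log_{2}\log r
\end{equation}
for $r\ge 245$, where $\Delta(r)$ is the largest dimension of an integral
modular datum of rank at most $r$.

A modular datum is a pair of matrices $S$ and $T$ which define a
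representation of $SL(2,\Z)$ and for which the formula of Verlinde
\cite{V} gives nonnegative integers. The axioms were studied
systematically by Gannon \cite{G}, and modular data with rational entries
by Cuntz \cite{C}. The data coming from modular fusion categories have
further properties. Among them are the congruence property and Galois
symmetry (see \cite{CG}, \cite{NS} and \cite{DLN}).

For an integral modular datum, the squares of the entries in the vacuum
row of $S$ are unit fractions with sum $1$. Landau's argument \cite{La}
then bounds the dimension by a doubly exponential function of the rank.
Bruillard and Rowell \cite{BR} applied this argument to integral modular
categories. Bruillard, Ng, Rowell and Wang \cite{BNRW} proved that there
are finitely many modular fusion categories of each rank, and asked for an
explicit bound on the dimension (\cite[Question 4.6]{BNRW}). The best
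bounds we know are those of Li \cite{Li}. He proved that the
Frobenius--Perron dimension of a modular fusion category of rank $r\ge 2$
is at most $\exp(90\cdot 2^{r}r^{7})$, and that for each $\varepsilon>0$
it is at most $\exp(\exp(\varepsilon r))$ when $r$ is large.

Landau's argument uses only one row of $S$. One might expect that the rest
of the modular datum, with the congruence property and Galois symmetry,
would improve it, perhaps to a singly exponential bound. We show that it
does not. Our examples have all these properties and a $T$-matrix of order
$30$, and they violate Li's second bound. So no proof of that bound can
rest on these properties alone. Li's proof uses Frobenius--Schur
indicators in addition.

Our results concern modular data, and they fall short of the
corresponding problem for categories. The examples of large dimension do
not come from categories (see Remark \ref{not-cat}). We do not decide
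whether modular fusion categories satisfy a singly exponential bound, or
whether the dimension of a nonintegral modular datum is bounded in terms
of its rank.

The construction is modelled on the modular datum of the quantum double of
a Frobenius group (see \cite{CGR} for finite group modular data).
Adjoining a Frobenius kernel of order $q$ to a complement of order $q-1$
adds only one irreducible character. Fusion rings whose formal codegrees
follow Sylvester's sequence, as repeated extensions of this kind would
require, are studied by Schopieray \cite{S}. In the double, however, such
an extension adds $q+1$ labels, which destroys the growth. We replace
these labels by five. This forces $q$ to be a square, and we obtain the
squares from a Pell equation. The idea of joining representations of
$SL(2,\Z)$ by a change of basis near the vacuum appears in the grafting
construction of Evans and Gannon \cite{EG}. Infinite sequences of modular
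data which do not come from quantum doubles were given earlier by Cuntz
\cite{C}. The proofs of our theorems do not use results from these papers.

In Section 1, we recall the definition of modular data and the upper
bound. In Section 2, we associate a character table to a suitable sequence
of integers. In Section 3, we construct $S$ and $T$ from this table and
identify the representation of $SL(2,\Z)$. In Section 4, we compute all
the fusion rules. In Section 5, we choose the sequences and prove
(\ref{main}).

\section{Modular data and unit fractions}

In this section, we recall the definition of a modular datum from
\cite{G}, the upper bound for the dimension, and one standard example.

\begin{defn}
A {\it modular datum} consists of a finite set $I$ of {\it labels}, a
distinguished label $\mathbf{1}$, and complex matrices $S$ and $T$ indexed
by $I$, satisfying the following axioms:
\begin{enumerate}
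\item $S$ is symmetric and unitary, and $T$ is diagonal of finite order.
\item $s_{a}=S_{\mathbf{1}a}>0$ for all $a\in I$.
\item $(ST)^{3}=S^{2}$.
\item For $a,b,c\in I$, the number
$$N_{ab}^{c}=\sum_{x\in I}\frac{S_{ax}S_{bx}\overline{S_{cx}}}{s_{x}}$$
is a nonnegative integer.
\end{enumerate}
The {\it rank} is $|I|$, the {\it quantum dimensions} are
$d_{a}=s_{a}/s_{\mathbf{1}}$, and the {\it dimension} is
$\sum_{a}d_{a}^{2}=s_{\mathbf{1}}^{-2}$. The datum is {\it integral} if
$d_{a}\in\Z$ for all $a$.
\end{defn}

The $N_{ab}^{c}$ are the structure constants of the {\it fusion ring}.
Suppose that $T$ has order $N$. We say that the datum has the
{\it congruence property} if
$$\begin{pmatrix}0&-1\\1&0\end{pmatrix}\mapsto S,\qquad
\begin{pmatrix}1&1\\0&1\end{pmatrix}\mapsto T$$
defines a representation of $SL(2,\Z/N\Z)$. We say that it has
{\it Galois symmetry} if $S$ has entries in $\Q(e^{2\pi i/N})$ and, for
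each automorphism $\sigma:e^{2\pi i/N}\mapsto e^{2\pi ik/N}$, there are a
permutation $\hat{\sigma}$ of $I$ and signs $\epsilon_{\sigma}(a)$ such
that
$$\sigma(S_{ab})=\epsilon_{\sigma}(a)S_{\hat{\sigma}(a),b},\qquad
T_{\hat{\sigma}(a)}=T_{a}^{k^{2}}.$$
Here $T_{a}$ denotes a diagonal entry of $T$.

The following bound is the one obtained from Landau's argument (see
\cite{BR}). We include the proof to show that it needs only the axioms.

\begin{prop}\label{upper}
An integral modular datum of rank $r$ has dimension at most
$r^{2^{r-1}}$.
\end{prop}

\begin{proof}
The numbers $S_{ax}/s_{x}$ are the eigenvalues of the integer matrix
$(N_{ab}^{c})_{b,c}$. Hence $s_{x}^{-2}=\sum_{a}|S_{ax}/s_{x}|^{2}$ is an
algebraic integer. It equals the dimension divided by $d_{x}^{2}$, so it
is a positive integer. List these integers as $n_{1}\le\cdots\le n_{r}$.
Then $\sum_{i}1/n_{i}=1$ and $n_{r}$ is the dimension.

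Put $P_{j}=n_{1}\cdots n_{j}$ and $P_{0}=1$. For $j<r$, the number
$1-\sum_{i\le j}1/n_{i}$ is a positive integer multiple of $1/P_{j}$ and
is at most $r/n_{j+1}$. Thus $n_{j+1}\le rP_{j}$ and
$rP_{j+1}\le(rP_{j})^{2}$. We obtain $n_{r}\le rP_{r-1}\le r^{2^{r-1}}$.
\end{proof}

From now on, let $A=\Z/15\Z$ and $\zeta=e^{2\pi i/15}$. The modular datum
of the double of $A$ has labels $(g,\chi)\in A\times A$ and matrices
\begin{equation}\label{base}
S^{0}_{(g,\chi),(g',\chi')}=\frac{1}{15}\zeta^{-g\chi'-g'\chi},\qquad
T^{0}_{(g,\chi)}=\zeta^{g\chi}.
\end{equation}
For $a,b,c\in A\times A$, we have
\begin{equation}\label{base-fusion}
N^{0}_{abc}:=15\sum_{x\in A\times A}S^{0}_{ax}S^{0}_{bx}S^{0}_{cx}
=\delta_{a+b+c,0}.
\end{equation}
Let $\mathbf{e}_{a}$ denote the standard basis vectors and put
\begin{equation}\label{eps}
\mathbf{w}_{u,g}=\frac{1}{\sqrt{15}}\sum_{\chi\in A}\zeta^{u\chi}
\mathbf{e}_{(g,\chi)}\qquad(u,g\in A).
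\end{equation}
These vectors are orthonormal, and (\ref{base}) gives
\begin{equation}\label{base-perm}
S^{0}\mathbf{w}_{u,g}=\mathbf{w}_{-g,u},\qquad
T^{0}\mathbf{w}_{u,g}=\mathbf{w}_{u+g,g}.
\end{equation}
So $S^{0}$ and $T^{0}$ define the permutation representation of
$SL(2,\Z/15\Z)$ on $A\times A$.

\section{Character tables associated to admissible sequences}

In this section, we construct a square matrix with the orthogonality and
multiplicative properties of a character table. It does not in general
come from a group.

\begin{defn}\label{adm}
A sequence $(x_{1},\dots,x_{n})$ of positive integers, $n\ge 1$, is
{\it admissible} if the following conditions hold:
\begin{enumerate}
\item $x_{1}=4$.
\item For each $j$, there is a positive integer $z_{j}$ such that
$x_{j}^{2}-15z_{j}^{2}=1$.
\item For $j\ge 2$, the number $e_{j}=x_{1}\cdots x_{j-1}/z_{j}$ is an
integer, $4\mid e_{j}$ and $8\mid x_{j}e_{j}$.
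\end{enumerate}
\end{defn}

Fix an admissible sequence. Put $e_{1}=1$, $h_{0}=15$, and
$$q_{j}=x_{j}^{2},\qquad h_{j}=q_{j}h_{j-1},\qquad h=h_{n},\qquad
r_{j}=x_{j}e_{j},\qquad D_{j}=(q_{j}-1)e_{j}.$$
Then $q_{j}\ge 16$, $q_{j}\equiv 1\pmod{15}$, and
\begin{equation}\label{numbers}
h_{j-1}=(q_{j}-1)e_{j}^{2}=D_{j}e_{j},\qquad
D_{j}^{2}=h_{j}-h_{j-1},\qquad h_{j}=(q_{j}-1)r_{j}^{2}.
\end{equation}

The rows of the table are called {\it charges}. They are the elements
$\chi\in A$, of {\it level} $0$, and symbols $\Phi_{1},\dots,\Phi_{n}$,
where $\Phi_{j}$ has level $j$. The columns are called {\it classes}. They
are the {\it identity class} $o$, the nonzero elements $g\in A$, of level
$0$, and symbols $[1],\dots,[n]$, where $[j]$ has level $j$. We regard a
charge $\kappa$ as the function on classes given by
$$\chi(o)=1,\qquad\chi(g)=\zeta^{-g\chi},\qquad\chi([j])=1$$
and
$$\Phi_{i}(o)=D_{i},\qquad\Phi_{i}(g)=0,\qquad
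\Phi_{i}([j])=\begin{cases}D_{i}&i<j,\\-e_{j}&i=j,\\0&i>j.\end{cases}$$
We write $d_{\kappa}=\kappa(o)$. The following property will be used
repeatedly. At a class of level $j$, a charge $\kappa$ of smaller level
takes the value $d_{\kappa}$, and a charge of larger level vanishes. By
(\ref{numbers}), the sum of $d_{\kappa}^{2}$ over the charges of level at
most $j$ is $h_{j}$.

Put $f_{o}=h$, $f_{g}=15$ and $f_{[j]}=r_{j}^{2}$.

\begin{lemma}\label{orth}
For classes $c,c'$ and charges $\kappa,\kappa'$, we have
$$\sum_{\kappa}\kappa(c)\overline{\kappa(c')}=\delta_{cc'}f_{c},\qquad
\sum_{c}\frac{\kappa(c)\overline{\kappa'(c)}}{f_{c}}
=\delta_{\kappa\kappa'}.$$
\end{lemma}

\begin{proof}
If $c$ or $c'$ has level $0$, only the charges $\chi\in A$ contribute to
the first sum, and the formula is orthogonality of the characters of $A$.
If $c=[j]$ and $c'$ is $o$ or $[l]$ with $l>j$, the sum is
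$h_{j-1}-e_{j}D_{j}=0$. If $c=c'=[j]$, it is
$h_{j-1}+e_{j}^{2}=r_{j}^{2}$. If $c=c'=o$, it is $h$. The second formula
follows from the first, because the table is square.
\end{proof}

\begin{lemma}\label{ring}
Under pointwise multiplication, a product of two charges is a linear
combination of charges with nonnegative integer coefficients.
\end{lemma}

\begin{proof}
The product of $\chi,\chi'\in A$ is the charge $\chi+\chi'$. If $\kappa$
has level less than $j$, then $\kappa\Phi_{j}=d_{\kappa}\Phi_{j}$, since
$\Phi_{j}$ is supported on $o$ and the classes $[l]$ with $l\ge j$.

Let $R_{j}=\sum d_{\kappa}\kappa$, summed over the charges of level less
than $j$. This function equals $h_{j-1}$ at $o$ and at $[l]$ for $l\ge j$.
By Lemma \ref{orth}, it vanishes at the other classes. From
(\ref{numbers}), we have
$$D_{j}^{2}=h_{j-1}+(q_{j}-2)e_{j}D_{j},\qquad
e_{j}^{2}=h_{j-1}-(q_{j}-2)e_{j}^{2}.$$
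Hence $\Phi_{j}^{2}=R_{j}+(q_{j}-2)e_{j}\Phi_{j}$.
\end{proof}

We shall also need the sums
$$B(c_{1},c_{2},c_{3})=\sum_{\kappa}
\frac{\kappa(c_{1})\kappa(c_{2})\kappa(c_{3})}{d_{\kappa}}.$$

\begin{lemma}\label{triple}
Let $c_{1},c_{2},c_{3}$ be classes other than $o$. If only one of them has
the smallest level, then $B(c_{1},c_{2},c_{3})=0$. In the remaining cases,
up to permutation,
\begin{align*}
B(g,g',[l])&=15\,\delta_{g+g',0},&
B(g,g',g'')&=15\,\delta_{g+g'+g'',0},\\
B([j],[j],[l])&=r_{j}^{2}\quad(l>j),&
B([j],[j],[j])&=\frac{q_{j}-2}{q_{j}-1}\,r_{j}^{2}.
\end{align*}
\end{lemma}

\begin{proof}
Only charges whose level is at most the smallest level of the $c_{i}$
contribute. For these charges, a class of larger level can be replaced by
$o$. The vanishing statement and the two formulas involving $[l]$ then
follow from Lemma \ref{orth}. The formula for $B(g,g',g'')$ is a character
sum over $A$. Finally,
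$$B([j],[j],[j])=h_{j-1}-\frac{e_{j}^{3}}{D_{j}}
=e_{j}^{2}\left(q_{j}-1-\frac{1}{q_{j}-1}\right)
=\frac{q_{j}-2}{q_{j}-1}\,r_{j}^{2}.\qedhere$$
\end{proof}

\section{$S$- and $T$-matrices}

In this section, we define $S$ and $T$ and verify all the required
properties except the integrality and nonnegativity of the fusion rules.

The set $I$ of labels consists of the charges and the following
{\it fluxes}:
\begin{itemize}
\item the pairs $(g,\chi)\in A\times A$ with $g\ne 0$, of level $0$;
\item symbols $Z_{j,\alpha}$ for $1\le j\le n$ and $1\le\alpha\le 4$, of
level $j$.
\end{itemize}
We identify the charge $\chi$ with the pair $(0,\chi)$, and take
$\mathbf{1}=(0,0)$. Thus $|I|=225+5n$. To each label $a$, we assign a
class $c(a)$ and a positive number $s_{a}$:
$$\begin{array}{c|ccc}
a&\kappa&(g,\chi)&Z_{j,\alpha}\\ \hline
c(a)&o&g&[j]\\
s_{a}&d_{\kappa}/h&1/15&1/(2r_{j})
\end{array}$$
For each class $c$, we then have
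\begin{equation}\label{mass}
\sum_{c(a)=c}s_{a}^{2}=\frac{1}{f_{c}}.
\end{equation}

Let $\Pi$ be the $4\times 4$ permutation matrix of the transposition
$(3\;4)$, let $J$ be the $4\times 4$ matrix whose entries are all $1$, and
put $M=\Pi-\frac{1}{4}J$. We define a symmetric matrix $S$ as follows. For
a charge $\kappa$ and any label $a$, let
\begin{equation}\label{s-charge}
S_{\kappa a}=S_{a\kappa}=\kappa(c(a))\,s_{a}.
\end{equation}
When $a$ is also a charge, this is $d_{\kappa}d_{a}/h$, so the definition
is consistent. For fluxes $a$ and $b$, let
\begin{equation}\label{s-flux}
S_{ab}=\begin{cases}
S^{0}_{ab}&\text{if $a$ and $b$ have level $0$},\\
M_{\alpha\beta}&\text{if $a=Z_{j,\alpha}$ and $b=Z_{j,\beta}$},\\
0&\text{if $a$ and $b$ have different levels}.
\end{cases}
\end{equation}
In particular, $S_{\mathbf{1}a}=s_{a}>0$. We define the diagonal matrix
$T$ by
$$T_{(g,\chi)}=\zeta^{g\chi},\qquad T_{\Phi_{j}}=1,\qquad
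T_{Z_{j,1}}=T_{Z_{j,2}}=1,\qquad T_{Z_{j,3}}=T_{Z_{j,4}}=-1.$$
It has order $30$.

\begin{prop}\label{rep}
The matrix $S$ is unitary, and $S$ and $T$ define a representation of
$SL(2,\Z/30\Z)$. In particular, $(ST)^{3}=S^{2}$. Moreover, $S^{2}$ is the
matrix of the permutation $a\mapsto a^{*}$ which sends $(g,\chi)$ to
$(-g,-\chi)$ and fixes the other labels.
\end{prop}

\begin{proof}
Consider the vectors
$$\mathbf{v}_{0}=\frac{1}{\sqrt{h}}\sum_{\kappa}d_{\kappa}
\mathbf{e}_{\kappa},\qquad
\mathbf{v}_{j}=\frac{1}{r_{j}}\sum_{\kappa}\kappa([j])\mathbf{e}_{\kappa}
\quad(1\le j\le n),$$
and the vectors $\mathbf{w}_{u,g}$ of (\ref{eps}) with $(u,g)\ne(0,0)$. In
the coordinates $Z_{j,1},\dots,Z_{j,4}$, let
\begin{align*}
\mathbf{p}_{j}&=\tfrac{1}{2}(1,1,1,1),&
\mathbf{p}'_{j}&=\tfrac{1}{2}(1,1,-1,-1),\\
\mathbf{t}_{j}&=\tfrac{1}{\sqrt{2}}(1,-1,0,0),&
\mathbf{t}'_{j}&=\tfrac{1}{\sqrt{2}}(0,0,1,-1).
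\end{align*}
By Lemma \ref{orth}, these $225+5n$ vectors form an orthonormal basis of
$\C^{I}$. We compute $S$ and $T$ in this basis.

By (\ref{s-charge}) and Lemma \ref{orth}, both $S$ and $T$ fix
$\mathbf{v}_{0}$.

The column of $S$ indexed by a flux of level $0$ is the corresponding
column of $S^{0}$, extended by zeros. For $u\ne 0$, formula
(\ref{s-charge}) and Lemma \ref{orth} give
$S\mathbf{w}_{u,0}=\mathbf{w}_{0,u}$. Hence (\ref{base-perm}) holds for
$S$ and $T$ whenever $(u,g)\ne(0,0)$. The span of these $\mathbf{w}_{u,g}$
is therefore a permutation representation of $SL(2,\Z/15\Z)$.

Now let $j\ge 1$. Lemma \ref{orth} gives
$S\mathbf{v}_{j}=\mathbf{p}_{j}$. By definition,
$$S\mathbf{e}_{Z_{j,\alpha}}=\frac{1}{2}\mathbf{v}_{j}
+\sum_{\beta}M_{\beta\alpha}\mathbf{e}_{Z_{j,\beta}}.$$
The matrix $M$ annihilates $\mathbf{p}_{j}$ and agrees with $\Pi$ on its
orthogonal complement. So $S$ exchanges $\mathbf{v}_{j}$ and
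$\mathbf{p}_{j}$ and fixes $\mathbf{p}'_{j}$. The matrix $T$ fixes
$\mathbf{v}_{j}$ and exchanges $\mathbf{p}_{j}$ and $\mathbf{p}'_{j}$.
This is the permutation representation of $SL(2,\Z/2\Z)\cong S_{3}$ of
degree $3$. Both $S$ and $T$ act as $1$ on $\mathbf{t}_{j}$ and as $-1$ on
$\mathbf{t}'_{j}$. These are the trivial and the sign representations of
the same group.

We have decomposed $\C^{I}$ into an orthogonal sum of unitary
representations of $SL(2,\Z/30\Z)$. The matrix $S^{2}$ sends
$\mathbf{w}_{u,g}$ to $\mathbf{w}_{-u,-g}$ and fixes the other basis
vectors. The permutation $a\mapsto a^{*}$ acts in the same way.
\end{proof}

\begin{prop}\label{galois}
The pair $(S,T)$ has Galois symmetry.
\end{prop}

\begin{proof}
Let $k$ be prime to $30$ and let $\sigma(\zeta)=\zeta^{k}$. Let
$\hat{\sigma}$ send $(g,\chi)$ to $(kg,k\chi)$ and fix the other labels.
The rows of $S$ indexed by $\Phi_{j}$ and $Z_{j,\alpha}$ are rational. The
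equality $\sigma(S_{ab})=S_{\hat{\sigma}(a),b}$ for $a=(g,\chi)$ follows
from (\ref{base}), (\ref{s-charge}) and (\ref{s-flux}). Since $k$ is odd,
we also have $T_{\hat{\sigma}(a)}=T_{a}^{k^{2}}$ for all $a$.
\end{proof}

The quantum dimension of a label $a$ is $hs_{a}$. For a charge $\kappa$,
it is $d_{\kappa}$, in agreement with our earlier notation. By
(\ref{numbers}), the other quantum dimensions are
\begin{equation}\label{dims}
d_{(g,\chi)}=\frac{h}{15}\quad(g\ne 0),\qquad
d_{Z_{j,\alpha}}=\frac{h}{2r_{j}}
=\frac{h}{h_{j}}\,(q_{j}-1)\,\frac{r_{j}}{2}.
\end{equation}
We have $r_{1}=4$ and $8\mid r_{j}$ for $j\ge 2$. So all the quantum
dimensions are integers. Moreover,
\begin{equation}\label{div}
15\mid d_{Z_{j,\alpha}}\quad(j\ge 1),\qquad
4\mid d_{Z_{j,\alpha}}\quad(j\ge 2).
\end{equation}

\section{Fusion rules}

In this section, we compute the numbers
$$N_{abc}=\sum_{x\in I}\frac{S_{ax}S_{bx}S_{cx}}{s_{x}}.$$
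They are symmetric in $a,b,c$. By Proposition \ref{rep}, we have
$\overline{S}=S^{-1}=S^{3}$, and hence $N_{ab}^{c}=N_{abc^{*}}$. We divide
the computation according to the number of charges among $a,b,c$.

\begin{lemma}\label{two}
If at least two of $a,b,c$ are charges, then $N_{abc}$ is a nonnegative
integer. It is $0$ if exactly two of them are charges.
\end{lemma}

\begin{proof}
Let $\kappa$ and $\kappa'$ be charges. By Lemma \ref{ring}, we can write
$\kappa\kappa'=\sum_{\lambda}m_{\lambda}\lambda$ with nonnegative integers
$m_{\lambda}$. By (\ref{s-charge}),
$$\frac{S_{\kappa x}S_{\kappa'x}}{s_{x}}
=\kappa(c(x))\kappa'(c(x))s_{x}=\sum_{\lambda}m_{\lambda}S_{\lambda x}.$$
Thus $N_{\kappa\kappa'c}=\sum_{\lambda}m_{\lambda}(S^{2})_{\lambda c}$.
This is $m_{c^{*}}$ if $c$ is a charge and $0$ otherwise.
\end{proof}

\begin{lemma}\label{one}
Let $\kappa$ be a charge and let $a,b$ be fluxes. Then $N_{\kappa ab}=0$
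if $a$ and $b$ have different levels. For $a=(g,\chi')$ and
$b=(g',\chi'')$, we have
\begin{equation}\label{one-0}
N_{\chi ab}=N^{0}_{(0,\chi)ab},\qquad
N_{\Phi_{i}ab}=\frac{D_{i}}{15}\,\delta_{g+g',0}.
\end{equation}
For $a=Z_{j,\alpha}$ and $b=Z_{j,\beta}$, we have
\begin{equation}\label{one-j}
N_{\kappa ab}=\kappa([j])\,\delta_{\alpha\beta}
+\frac{d_{\kappa}-\kappa([j])}{4}.
\end{equation}
All these numbers are nonnegative integers.
\end{lemma}

\begin{proof}
By (\ref{s-charge}), $N_{\kappa ab}=\sum_{x}\kappa(c(x))S_{ax}S_{bx}$. The
terms in which $x$ is a charge have sum
\begin{equation}\label{one-ch}
d_{\kappa}s_{a}s_{b}\sum_{\lambda}\lambda(c(a))\lambda(c(b)).
\end{equation}
By (\ref{s-flux}), a flux $x$ contributes only if $a$, $b$ and $x$ have
the same level.

If $a$ and $b$ have different levels, then (\ref{one-ch}) is $0$ by Lemma
\ref{orth}, and no flux contributes.

If they have level $0$, then (\ref{one-ch}) equals
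$\frac{1}{15}d_{\kappa}\delta_{g+g',0}$. For $\kappa=\chi$, this sum and
the terms from the fluxes are the same as the corresponding ones in
(\ref{base-fusion}). For $\kappa=\Phi_{i}$, the terms from the fluxes
vanish. This proves (\ref{one-0}). The numbers there are nonnegative
integers, since $15\mid D_{i}$.

If they have level $j\ge 1$, then (\ref{one-ch}) equals $d_{\kappa}/4$.
The fluxes contribute
$$\kappa([j])(M^{2})_{\alpha\beta}
=\kappa([j])\left(\delta_{\alpha\beta}-\frac{1}{4}\right).$$
This proves (\ref{one-j}). Its right-hand side has the following values:
$$\begin{array}{ll}
d_{\kappa}\delta_{\alpha\beta}&\text{if $\kappa$ has level less than $j$},
\\[2pt]
\frac{1}{4}q_{j}e_{j}-e_{j}\delta_{\alpha\beta}
&\text{if $\kappa=\Phi_{j}$},\\[2pt]
\frac{1}{4}D_{i}&\text{if $\kappa=\Phi_{i}$ with $i>j$}.
\end{array}$$
These are nonnegative because $q_{j}\ge 16$. They are integers because
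$q_{1}=16$ and $4\mid e_{i}$ for $i\ge 2$.
\end{proof}

\begin{lemma}\label{none}
If $a,b,c$ are fluxes, then $N_{abc}$ is a nonnegative integer.
\end{lemma}

\begin{proof}
By (\ref{s-charge}), the terms of $N_{abc}$ in which $x$ is a charge have
sum
\begin{equation}\label{none-ch}
h\,s_{a}s_{b}s_{c}\,B(c(a),c(b),c(c)),
\end{equation}
where $c(c)$ denotes the class of the label $c$. A flux $x$ contributes
only if $a$, $b$, $c$ and $x$ all have the same level. We use Lemma
\ref{triple} to evaluate (\ref{none-ch}).

Suppose first that the three levels are not all equal. If the smallest
level occurs once, then $N_{abc}=0$. Otherwise we may assume that $a$ and
$b$ have level $j$ and $c$ has level $l>j$. If $j=0$, with $c(a)=g$ and
$c(b)=g'$, then
$$N_{abc}=\frac{d_{c}}{15}\,\delta_{g+g',0}.$$
If $j\ge 1$, then $N_{abc}=d_{c}/4$, and in this case $l\ge 2$. Both are
nonnegative integers by (\ref{div}).

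Suppose next that $a,b,c$ have level $0$, with classes $g,g',g''$. Then
(\ref{none-ch}) equals $\frac{h}{225}\delta_{g+g'+g'',0}$. The
corresponding part of (\ref{base-fusion}) is
$\frac{1}{15}\delta_{g+g'+g'',0}$, and the terms from the fluxes are the
same in the two sums. Since $h=15q_{1}\cdots q_{n}$, we obtain
$$N_{abc}=N^{0}_{abc}
+\frac{q_{1}\cdots q_{n}-1}{15}\,\delta_{g+g'+g'',0}.$$
This is a nonnegative integer, because each $q_{j}$ is congruent to $1$
modulo $15$.

Finally, let $a=Z_{j,\alpha}$, $b=Z_{j,\beta}$ and $c=Z_{j,\gamma}$. By
(\ref{numbers}), the expression (\ref{none-ch}) equals
$$\frac{h}{8r_{j}^{3}}\cdot\frac{q_{j}-2}{q_{j}-1}\,r_{j}^{2}
=\frac{r_{j}}{8}\cdot\frac{h}{h_{j}}\,(q_{j}-2).$$
The fluxes contribute
$$2r_{j}\sum_{\xi=1}^{4}M_{\alpha\xi}M_{\beta\xi}M_{\gamma\xi}
=2r_{j}\left(\delta_{\alpha\beta}\delta_{\beta\gamma}
-\frac{\delta_{\alpha\beta}+\delta_{\alpha\gamma}+\delta_{\beta\gamma}}{4}
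+\frac{1}{8}\right).$$
Therefore
$$N_{abc}=\frac{r_{j}}{8}\left(\frac{h}{h_{j}}\,(q_{j}-2)+\eta\right),$$
where $\eta$ is $6$, $-2$ or $2$ according as $\{\alpha,\beta,\gamma\}$
has one, two or three elements. This number is positive, since
$q_{j}\ge 16$. For $j\ge 2$, it is an integer because $8\mid r_{j}$. For
$j=1$, it equals $7h/h_{1}+\eta/2$, which is also an integer.
\end{proof}

Propositions \ref{rep} and \ref{galois}, formula (\ref{dims}) and Lemmas
\ref{two}--\ref{none} give the following result.

\begin{thm}\label{construction}
For each admissible sequence $(x_{1},\dots,x_{n})$, the pair $(S,T)$ is an
integral modular datum of rank $225+5n$ and dimension
$$h^{2}=225\,(x_{1}\cdots x_{n})^{4}.$$
The matrix $T$ has order $30$, and the datum has the congruence property
and Galois symmetry.
\end{thm}

\section{Doubly exponential growth}

We now choose the sequences. Let $\omega=4+\sqrt{15}$, and define positive
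integers $u_{i}$ and $v_{i}$ for $i\ge 0$ by
$$u_{i}+v_{i}\sqrt{15}=\omega^{2^{i}}.$$
Then $u_{0}=4$, $v_{0}=1$ and
$$u_{i}^{2}-15v_{i}^{2}=1,\qquad u_{i+1}=2u_{i}^{2}-1,\qquad
v_{i+1}=2u_{i}v_{i}.$$
In particular,
\begin{equation}\label{pell}
v_{i}=2^{i+2}u_{1}\cdots u_{i-1}\qquad(i\ge 1).
\end{equation}
So $v_{i}$ is a product of earlier terms and a power of $2$. We supply
this power of $2$ by starting the sequence with repetitions of $4$.

\begin{lemma}\label{seq}
Let $m\ge 0$ and $L=2m+1$. The sequence
\begin{equation}\label{the-seq}
(\underbrace{4,\dots,4}_{m+3},\,u_{1},\dots,u_{L})
\end{equation}
is admissible. It remains admissible if we append any finite sequence of
elements of $\{u_{0},\dots,u_{L}\}$.
\end{lemma}

\begin{proof}
For $2\le j\le m+3$, we have $z_{j}=1$, $e_{j}=4^{j-1}$ and
$x_{j}e_{j}=4^{j}$. So the third condition of Definition \ref{adm} holds
for these $j$.

Consider a later entry $x_{j}=u_{i}$ with $1\le i\le L$. Then
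$z_{j}=v_{i}$, and $x_{1}\cdots x_{j-1}$ is a multiple of
$$4^{m+3}u_{1}\cdots u_{i-1}=2^{L+5}u_{1}\cdots u_{i-1}.$$
By (\ref{pell}), $e_{j}$ is an integer multiple of $2^{L+3-i}$, and hence
of $8$. For a later entry $x_{j}=u_{0}$, we have $z_{j}=1$, and $e_{j}$ is
a multiple of $4^{m+3}$.
\end{proof}

\begin{thm}\label{main-thm}
For each $m\ge 0$, there is an integral modular datum of rank $15m+245$
with the following properties:
\begin{enumerate}
\item Its dimension is greater than $\exp(2^{2m+5})$.
\item The matrix $T$ has order $30$, and the datum has the congruence
property and Galois symmetry.
\item At least $2m+1$ primes divide its dimension but not the order of
$T$.
\end{enumerate}
Consequently, {\rm (\ref{main})} holds for all $r\ge 245$.
\end{thm}

\begin{proof}
Apply Theorem \ref{construction} to the sequence (\ref{the-seq}). Its
length is $3m+4$, so the rank is $15m+245$, and the second property holds.

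By (\ref{pell}), the product of the terms of the sequence is
$$2^{L+5}u_{1}\cdots u_{L}=4v_{L+1}.$$
Put $k=2^{L+1}=2^{2m+2}$. Then
$$h=16\cdot 15\,v_{L+1}^{2}=4(\omega^{k}-\omega^{-k})^{2}>\omega^{2k}.$$
Since $\log\omega>2$, the dimension satisfies
$h^{2}>\exp(8k)=\exp(2^{2m+5})$.

For $i\ge 1$, the number $u_{i}$ is odd and $u_{i}^{2}\equiv 1\pmod{15}$.
So it is prime to $30$. The recursion gives
$u_{l}\equiv\pm 1\pmod{u_{i}}$ for $l>i$. Thus $u_{1},\dots,u_{L}$ are
pairwise coprime divisors of $h$, each greater than $1$. This proves the
third property.

For $r\ge 245$, take $m=\lfloor(r-245)/15\rfloor$. Then
$m\ge(r-259)/15$, and
$$\log_{2}\log\Delta(r)>2m+5>\frac{2r}{15}-30.$$
The upper bound in (\ref{main}) is Proposition \ref{upper}.
\end{proof}

The construction also gives many different fusion rings.

\begin{cor}
The number of isomorphism classes of fusion rings of integral modular data
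which have rank at most $r$, a $T$-matrix of order $30$, the congruence
property and Galois symmetry is at least $r^{(1/5-o(1))r}$.
\end{cor}

\begin{proof}
By the Perron--Frobenius theorem, a fusion ring with its basis determines
the quantum dimensions. In our data, it therefore determines $h$. A charge
has $d_{\kappa}^{2}<h$. On the other hand, $h\ge 240$ and
$r_{j}^{2}\le h/15$, so (\ref{dims}) shows that a flux $a$ has
$d_{a}^{2}>h$. Hence the ring determines the quantum dimensions of the
charges. These determine the increasing sequence $D_{1},\dots,D_{n}$, and
then $x_{1},\dots,x_{n}$ by (\ref{numbers}). So distinct admissible
sequences give nonisomorphic fusion rings.

By Lemma \ref{seq}, there are at least $(2m+2)^{t}$ such rings of rank
$245+15m+5t$. Take $m=\lfloor r/\log r\rfloor$ and the largest $t$ for
which this rank is at most $r$.
\end{proof}

\begin{rema}\label{not-cat}
The Cauchy theorem \cite[Theorem 3.9]{BNRW} says that, for a modular
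fusion category, the dimension and the order of $T$ have the same prime
ideal divisors. By the third property, the data in Theorem \ref{main-thm}
do not come from categories.

The constant sequence $(4,\dots,4)$ of length $n$ gives a datum of rank
$225+5n$ and dimension $225\cdot 256^{n}$ which does satisfy the
conclusion of the Cauchy theorem. So even with this additional condition,
no bound for modular data can be better than exponential in the rank.

These data do not come from categories either when $n\ge 2$. In a
category, Bantay's expression
$$\nu(a)=\sum_{b,c}N_{abc}\,s_{b}s_{c}\,T_{b}^{2}T_{c}^{-2}$$
equals $\pm 1$ for a self-dual label $a$ (see \cite{B} and \cite{BNRW}).
For any admissible sequence with $n\ge 2$, Lemmas \ref{two} and \ref{one}
and formula (\ref{mass}) give
$$\nu(\Phi_{n})=D_{n}\left(\frac{1}{h}+\sum_{j=1}^{n}\frac{1}{r_{j}^{2}}
\right)>\frac{D_{n}}{16}>1.$$
\end{rema}

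\begin{thebibliography}{BNRW}

\bibitem[B]{B} P. Bantay, The Frobenius--Schur indicator in conformal
field theory, {\it Phys. Lett. B} {\bf 394} (1997), 87--88.

\bibitem[BNRW]{BNRW} P. Bruillard, S.-H. Ng, E. C. Rowell and Z. Wang,
Rank-finiteness for modular categories, {\it J. Amer. Math. Soc.}
{\bf 29} (2016), 857--881.

\bibitem[BR]{BR} P. Bruillard and E. C. Rowell, Modular categories,
integrality and Egyptian fractions, {\it Proc. Amer. Math. Soc.}
{\bf 140} (2012), 1141--1150.

\bibitem[C]{C} M. Cuntz, Integral modular data and congruences,
{\it J. Algebraic Combin.} {\bf 29} (2009), 357--387.

\bibitem[CG]{CG} A. Coste and T. Gannon, Remarks on Galois symmetry in
rational conformal field theories, {\it Phys. Lett. B} {\bf 323} (1994),
316--321.

\bibitem[CGR]{CGR} A. Coste, T. Gannon and P. Ruelle, Finite group modular
data, {\it Nuclear Phys. B} {\bf 581} (2000), 679--717.

\bibitem[DLN]{DLN} C. Dong, X. Lin and S.-H. Ng, Congruence property in
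conformal field theory, {\it Algebra Number Theory} {\bf 9} (2015),
2121--2166.

\bibitem[EG]{EG} D. E. Evans and T. Gannon, The exoticness and
realisability of twisted Haagerup--Izumi modular data, {\it Comm. Math.
Phys.} {\bf 307} (2011), 463--512.

\bibitem[G]{G} T. Gannon, Modular data: the algebraic combinatorics of
conformal field theory, {\it J. Algebraic Combin.} {\bf 22} (2005),
211--250.

\bibitem[La]{La} E. Landau, \"Uber die Klassenzahl der bin\"aren
quadratischen Formen von negativer Discriminante, {\it Math. Ann.}
{\bf 56} (1903), 671--676.

\bibitem[Li]{Li} B. Li, Dimension bounds for modular fusion categories,
arXiv:2612.33047.

\bibitem[NS]{NS} S.-H. Ng and P. Schauenburg, Congruence subgroups and
generalized Frobenius--Schur indicators, {\it Comm. Math. Phys.}
{\bf 300} (2010), 1--46.

\bibitem[S]{S} A. Schopieray, Greedy fusion, arXiv:2607.13126.

\bibitem[V]{V} E. Verlinde, Fusion rules and modular transformations in 2D
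conformal field theory, {\it Nuclear Phys. B} {\bf 300} (1988), 360--376.

\end{thebibliography}

\end{document}
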